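\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bz}{\mathbf z}
\newcommand{\cl}{\mathcal L}
\newcommand{\cp}{\mathcal P}
\newcommand{\cv}{\mathcal V}
\newcommand{\cm}{\mathcal M}
\newcommand{\cac}{\mathcal C}
\newcommand{\sd}{\mathscr D}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\bb}{{\bar\beta}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Rough Volterra equations solved on the diagonal}
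\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Harang and Tindel on existence and uniqueness for Volterra equations with a singular kernel and a rough driving signal. A Volterra path has bounded variation in its upper variable, so the convolution product of that theory is a Riemann--Stieltjes integral. Adding one such integral to the second level of a Volterra rough path restores the ordinary Chen relation. The equation then becomes a fixed point problem for a classical controlled path, which is solved on the whole time interval by one contraction. We recover the original notion of solution, for Banach-valued signals and kernels that need not be of convolution type. For an $\al$-H\"older signal and a singularity of order $\ga$, the proof needs only $3\al-2\ga>1$ and a $C^3_b$ coefficient, in place of $\al-\ga>1/3$ and $C^4_b$.
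\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction and main results}

Let $E$ and $V$ be Banach spaces. We study the $V$-valued equation
\begin{equation}\label{eq:intro}
Y_t=y_0+\int_0^t k(t,r)f(Y_r)\,dx_r,\qquad t\in[0,T],
\end{equation}
where $x$ is an $\al$-H\"older path in $E$ and the kernel $k(t,r)$ may blow up like $(t-r)^{-\ga}$. Such equations describe systems with memory, and singular kernels are characteristic of rough volatility models \cite{BFGMS}. The solution is expected to be H\"older continuous of order $\rho=\al-\ga$. When $\al+\rho\le1$, Young's integral \cite{Young} no longer gives a meaning to \eqref{eq:intro}, and an iterated integral has to be supplied as part of the data, as in Lyons' theory \cite{Lyons}.

\smallskip

The rough path treatment of \eqref{eq:intro} began with Deya and Tindel \cite{DT1,DT2}. Singular kernels were reached in the rough regime by Bayer, Friz, Gassiat, Martin and Stemper \cite{BFGMS}, using regularity structures, and by Pr\"omel and Trabs \cite{PT}, using paracontrolled distributions. Both works concern convolution kernels in finite dimension. Harang and Tindel \cite{HT} removed these restrictions. They separate the two roles of $t$ in \eqref{eq:intro} by setting
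\begin{equation}\label{eq:two}
z^\tau_t=\int_0^t k(\tau,r)\,dx_r,\qquad
y^\tau_t=y_0+\int_0^t k(\tau,r)f(y^r_r)\,dx_r,\qquad t\le\tau .
\end{equation}
Their data are $z$ and a second level $\bz^2$, linked by a Chen relation in which a convolution product $*$ replaces the tensor product. Their main theorem \cite[Section 5.2]{HT} says that if $\rho>1/3$ and $f\in C^4_b$, then the equation for $y$ has a unique solution among Volterra controlled paths. Its proof runs a fixed point argument on functions of several time variables, so mixed increments have to be estimated at each stage. The extensions to rougher signals in \cite{HTW2,BK} follow the same scheme.

\smallskip

This article gives a shorter proof of that theorem, in the form of Theorem~\ref{thm:main} below. It rests on three observations about the diagonals $Z_t=z^t_t$ and $Y_t=y^t_t$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
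\item The map $r\mapsto z^r_s$ has bounded variation on $[s,T]$. The convolution product is therefore a Stieltjes integral, and summation by parts estimates it.
\item The corrected second level
$A^\tau_{ts}=\bz^{2,\tau}_{ts}+\int_s^t dz^\tau_r\otimes(z^r_s-z^s_s)$
satisfies the ordinary Chen relation with respect to $Z$. Any path controlled by $Z$ in the sense of Gubinelli \cite{Gub} can thus be integrated against $z^\tau$.
\item The diagonal of such an integral is again controlled by $Z$, with slightly better regularity. This follows from one dyadic sum.
\end{enumerate}
As a result, the unknown is a classical controlled path of one variable. We also prove that the integral in (b) equals the one of \cite{HT} and that the solution belongs to the space used there. No result of \cite{HT} is invoked.

\smallskip

Several ideas come from earlier work. Expanding $Y$ along $Z$ and closing the argument by a Schauder estimate is the strategy of regularity structures \cite{Hairer}. It is applied to Volterra equations in \cite{BFGMS}, and in paracontrolled form in \cite{PT}; these are the works closest to our method. Observation (c) is an elementary one-dimensional relative of the multilevel Schauder estimates of \cite{Hairer,BCZ}. The sewing argument is due to Young \cite{Young}, with abstract versions in \cite{Gub,FdlP}. Composition estimates without a quadratic term appear in \cite{HN,FHL}, and exponentially weighted norms go back to Bielecki \cite{Bie}. Our contribution is to show, through (a) and (b), that these simple tools apply to an arbitrary Volterra rough path.

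\smallskip

The article is arranged as follows.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item Section~\ref{sec:prelim} fixes notation and proves two estimates for classical controlled paths.
\item Section~\ref{sec:vrp} defines Volterra rough paths and establishes (a), the Chen relation in (b), and the estimate behind (c).
\item Section~\ref{sec:eq} constructs the integral, identifies it with that of \cite{HT}, and solves the equation.
\end{enumerate}

\section{Preliminary notions}\label{sec:prelim}

\subsection{Notation}

Throughout, $T>0$, $\al,\ga\in(0,1)$ and $\rho=\al-\ga$. We assume
\begin{equation}\label{eq:standing}
\al+2\rho>1 .
\end{equation}
This forces $\rho>0$, and it holds whenever $\rho>1/3$. We fix exponents $\beta,\bb$ with
\begin{equation}\label{eq:beta}
\beta<\bb<\min(\rho,1/2),\qquad \rho\le2\beta,\qquad \al+2\beta>1 .
\end{equation}
Any $\beta$ slightly below $\min(\rho,1/2)$ will do.

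We write $\Delta_n=\{0\le t_1\le\dots\le t_n\le T\}$. The increment of a path is $g_{ts}=g_t-g_s$, and $\delta_ug_{ts}=g_{ts}-g_{tu}-g_{us}$ for a function of two lower variables. The letter $U$ denotes a generic Banach space. The space $E\otimes E$ carries the projective norm, and $\psi\in\cl(E,\cl(E,U))$ acts on it by $\psi(e_1\otimes e_2)=(\psi e_2)e_1$. The class $C^n_b$ consists of the bounded functions with $n$ bounded continuous Fr\'echet derivatives. Constants in $\lesssim$ may depend on the exponents, on the driving signal and on an upper bound for $T$.

Let $\Var(g;[s,t])$ be the total variation and $\|g\|_{\BV[s,t]}=\sup_{[s,t]}|g|+\Var(g;[s,t])$. This norm is submultiplicative. If $g:[s,t]\to\cl(E,U)$ has bounded variation and $X:[s,t]\to E$ is continuous, then the Riemann--Stieltjes integral $\int g\,dX$ exists. For a partition $(t_i)$ of $[s,t]$, summation by parts reads
\begin{equation}\label{eq:abel}
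\sum_i\big(g(t_i)-g(s)\big)X_{t_{i+1}t_i}=\sum_{i\ge1}\big(g(t_i)-g(t_{i-1})\big)X_{tt_i}.
\end{equation}
Hence
\begin{equation}\label{eq:stieltjes}
\Big|\int_s^t\big(g(r)-g(s)\big)\,dX_r\Big|\le\Var(g;[s,t])\sup_{r\in[s,t]}|X_{tr}| .
\end{equation}
Finally, let $e$ be continuous on $[s,T]$ and $\nu\in(0,1)$. If $|e(\tau)-e(p)|\le N(\tau-p)(p-s)^{\nu-1}$ whenever $s<p<\tau$, then refining partitions gives
\begin{equation}\label{eq:var}
\Var(e;[u,v])\le N\int_u^v(r-s)^{\nu-1}dr\le\frac N\nu(v-u)^\nu,\qquad s\le u\le v .
\end{equation}

\subsection{Classical controlled paths}

Fix a $\rho$-H\"older path $Z:[0,T]\to E$ with $Z_0=0$. For a pair $(Y,Y')$ with values in $U\times\cl(E,U)$, and for $\nu\in\{\beta,\bb\}$, set
\[
R^Y_{vu}=Y_{vu}-Y'_uZ_{vu},\qquad
[Y]_{\nu,t}=\sup_{0\le u<v\le t}\frac{|Y'_{vu}|}{(v-u)^\nu}+\sup_{0\le u<v\le t}\frac{|R^Y_{vu}|}{(v-u)^{2\nu}} .
\]
The pairs for which $|Y_0|+|Y'_0|+[Y]_{\nu,T}$ is finite form a Banach space $\sd^\nu(U)$. We often write $Y$ for the pair, and $g(Y)$ for the pair $(g(Y),Dg(Y)Y')$. Since $\rho\le2\beta$,
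\begin{equation}\label{eq:holder}
\sup_{[0,t]}|Y'|+\|Y\|_{\cac^\rho[0,t]}\lesssim|Y'_0|+[Y]_{\beta,t},
\end{equation}
where $\|\cdot\|_{\cac^\rho}$ is the H\"older seminorm. The next lemma is a variant of the usual composition estimates \cite[Chapter 7]{FH}.

\begin{lem}\label{lem:comp}
Let $Y,\tilde Y\in\sd^\beta(U)$ and $t\le T$. With constants that also depend on $g$ and $K$, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2em]
\item If $g\in C^2_b$ and $\sup|Y'|\le K$, then $[g(Y)]_{\beta,t}\lesssim1+[Y]_{\beta,t}$.
\item If $g\in C^3_b$, $(Y_0,Y'_0)=(\tilde Y_0,\tilde Y'_0)$ and $|Y'_0|+[Y]_{\beta,T}+[\tilde Y]_{\beta,T}\le K$, then
$[g(Y)-g(\tilde Y)]_{\beta,t}\lesssim[Y-\tilde Y]_{\beta,t}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Replacing $g(Y_v)$ by $g(Y_u+Y'_uZ_{vu})$ costs at most a multiple of $|R^Y_{vu}|$. Taylor's formula then gives $|R^{g(Y)}_{vu}|\lesssim|R^Y_{vu}|+|Z_{vu}|^2$. Moreover
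$|(Dg(Y)Y')_{vu}|\lesssim|Y'_{vu}|+|Y_{vu}|\lesssim|Y'_{vu}|+|R^Y_{vu}|+|Z_{vu}|$.

(ii) Put $H=Y-\tilde Y$. Then $g(Y)-g(\tilde Y)=\int_0^1G^\sigma H\,d\sigma$ with $G^\sigma=Dg(\tilde Y+\sigma H)$, and the $G^\sigma$ are bounded in $\sd^\beta$ by (i) and \eqref{eq:holder}. For a product we have
\[
(GH)'=G'H+GH',\qquad R^{GH}_{vu}=R^G_{vu}H_u+G_uR^H_{vu}+G_{vu}H_{vu}.
\]
As $H_0=0$ and $H'_0=0$, \eqref{eq:holder} yields $[G^\sigma H]_{\beta,t}\lesssim[H]_{\beta,t}$. Now integrate in $\sigma$.
\end{proof}

For $\lambda\ge1$ we use the seminorm $\tn{Y}_\lambda=\sup_{t\le T}e^{-\lambda t}[Y]_{\beta,t}$, which is equivalent to $[Y]_{\beta,T}$. It converts a gain of regularity into a small constant.

\begin{lem}\label{lem:weight}
There is a function $\varepsilon(\lambda)$, tending to $0$ as $\lambda\to\infty$, such that for all $W\in\sd^\bb(U)$,
\[
\tn{W}_\lambda\le\varepsilon(\lambda)\sup_{t\le T}e^{-\lambda t}[W]_{\bb,t}.
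\]
\end{lem}

\begin{proof}
Let $h=\lambda^{-1/2}$ and $u<v\le t$. If $v-u\le h$, the two quotients defining $[W]_{\beta,t}$ are at most $h^{\bb-\beta}[W]_{\bb,t}$. Otherwise put $w=v-h\le t-h$ and write
\[
W'_{vu}=W'_{vw}+W'_{wu},\qquad R^W_{vu}=R^W_{vw}+R^W_{wu}+W'_{wu}Z_{vw}.
\]
It follows that $[W]_{\beta,t}\lesssim h^{\bb-\beta}[W]_{\bb,t}+\mathbf 1_{t>h}[W]_{\bb,t-h}$. Multiplying by $e^{-\lambda t}$ proves the claim with $\varepsilon(\lambda)=C(h^{\bb-\beta}+e^{-\sqrt\lambda})$.
\end{proof}

\section{Volterra rough paths}\label{sec:vrp}

\subsection{Volterra paths and sewing}

The norms of \cite{HT} measure both $g^\tau_{ts}$ and the differences $g^\tau_{ts}-g^p_{ts}$. We package the two kinds of bounds together, so that each estimate is proved only once.

\begin{defn}\label{def:V}
A \emph{gauge} is a pair $(\nabla,m)$ of one of the following two types.
\begin{enumerate}[label=(\Roman*),leftmargin=2.2em]
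\item For $\tau\le T$: $\nabla g=g^\tau$ and $m(s,t)=m^\tau(s,t):=(t-s)^\al(\tau-s)^{-\ga}$, where $s<t\le\tau$.
\item For $p<\tau\le T$, $\eta\in[0,1]$ and $0\le\zeta\le\min(\rho,\eta)$: $\nabla g=g^\tau-g^p$ and
\[
m(s,t)=(\tau-p)^\eta(p-t)^{\zeta-\eta}(t-s)^\al(p-s)^{-\ga-\zeta},
\]
where $s<t\le p$. The value $t=p$ is allowed only if $\zeta=\eta$, with $0^0=1$.
\end{enumerate}
For $j=1,2$, let $\cv^j$ be the space of functions $(s,t,\tau)\mapsto g^\tau_{ts}$ on $\Delta_3$ that vanish for $s=t$ and satisfy
\[
|\nabla g_{ts}|\le C(t-s)^{(j-1)\rho}\,m(s,t)\qquad\text{for every gauge.}
\]
The best constant is $\|g\|_{\cv^j}$. A \emph{Volterra path} is a function $(t,\tau)\mapsto g^\tau_t$ on $\Delta_2$ such that $g^\tau_0$ does not depend on $\tau$ and the increments $g^\tau_{ts}$ belong to $\cv^1$.
\end{defn}

\begin{rem}\label{rem:norms}
The space $\cv^j$ is the space with indices $(j\rho+\ga,\ga)$ in \cite{HT}. The weights there contain $(p-t)^{-c}(t-s)^a\wedge(p-s)^{a-c}$, with $0\le c\le a$, where ours contain $(t-s)^a(p-s)^{-c}$. These agree up to a factor $2^a$, because the larger of $p-t$ and $t-s$ lies between $(p-s)/2$ and $p-s$. The boundary of the simplex and the value $\zeta=\rho$ are included by continuity.

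We use the range $\zeta\le\min(\rho,\eta)$ at both levels, as specified in the sequel \cite[Section 2]{HTW3}. The restriction $\zeta\le\eta$ is not printed in \cite{HT}. Without it, the choice $\eta=0<\zeta$ and the limit $t\uparrow p$ force every element of $\cv^j$ to be independent of $\tau$. Our theorem covers that reading too: if the data do not depend on $\tau$, neither does the solution constructed below, and all its differences of type (II) vanish.
\end{rem}

Put $p=\tau$, $c=\ga$, $L=1$ for type (I), and $c=\ga+\zeta$, $L=(\tau-p)^\eta(p-t)^{\zeta-\eta}$ for type (II). In both cases $c\le\al$, and for $[u,v]\subset[s,t]$,
\begin{equation}\label{eq:mono}
m(u,v)\le L\,\frac{(v-u)^\al}{(p-u)^{c}}\le L\,\frac{(t-s)^\al}{(p-s)^{c}}=m(s,t).
\end{equation}
Note also that $m^\tau(s,t)\le(t-s)^\rho$, so a Volterra path is continuous in its lower variable. Sewing with these weights reduces to Young's argument.

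\begin{lem}\label{lem:sew}
Let $m$ be the weight of a gauge and $[s,t]$ an interval in its domain. Suppose that
$|\delta_w\Xi_{vu}|\le N(v-u)^{2\beta}m(u,v)$ for $s\le u<w<v\le t$. Then the limit $I_{ts}=\lim_{|\cp|\to0}\sum_{[u,v]\in\cp}\Xi_{vu}$ over partitions of $[s,t]$ exists, and uniformly in the gauge,
\[
|I_{ts}-\Xi_{ts}|\lesssim N(t-s)^{2\beta}m(s,t).
\]
Furthermore, $\sum_{[u,v]\in\cp}(v-u)^{2\beta}m(u,v)\to0$ as $|\cp|\to0$.
\end{lem}

\begin{proof}
Let $\theta=\al+2\beta>1$ and $\omega(u,v)=\int_u^v(p-r)^{-c/\theta}dr$. By \eqref{eq:mono}, and because $p-r\ge(p-s)\frac{t-r}{t-s}$ on $[s,t]$,
\[
(v-u)^{2\beta}m(u,v)\le L\,\omega(u,v)^\theta,\qquad
L\,\omega(s,t)^\theta\le(1-\al/\theta)^{-\theta}(t-s)^{2\beta}m(s,t).
\]
Since $\omega$ is additive and continuous, $\sum_\cp\omega(u,v)^\theta\to0$. This proves the last claim.

A partition of $[u,v]$ with $n\ge1$ interior points has one, say $t_i$, with $\omega(t_{i-1},t_{i+1})\le2\omega(u,v)/n$. Deleting it changes the Riemann sum by at most $NL(2\omega(u,v)/n)^\theta$. By successive deletions, every Riemann sum over $[u,v]$ is within $CNL\,\omega(u,v)^\theta$ of $\Xi_{vu}$. Applied to the intervals of $\cp$, this shows that the sums are Cauchy. Applied to $[s,t]$, it gives the estimate.
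\end{proof}

We now record the properties of Volterra paths that will be needed. The first is observation (a) of the introduction.

\begin{lem}\label{lem:path}
Let $g$ be a Volterra path.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=2em]
\item The map $r\mapsto g^r_s$ is continuous, and $\Var(g^\cdot_s;[u,v])\lesssim\|g\|_{\cv^1}(v-u)^\rho$ for $s\le u\le v$.
\item The diagonal $t\mapsto g^t_t$ is $\rho$-H\"older continuous.
\item If $f\in C^2_b$, then $f(g)$ is a Volterra path.
\end{enumerate}
\end{lem}

\begin{proof}
We have $g^\tau_s-g^p_s=\nabla g_{s0}$ for a gauge of type (II). Since $s\le p$, it follows that
\begin{equation}\label{eq:history}
|g^\tau_s-g^p_s|\lesssim\|g\|_{\cv^1}(\tau-p)^\eta(p-s)^{\zeta-\eta}.
\end{equation}
The choice $\eta=\zeta=\rho$ gives continuity. The choice $\eta=1$, $\zeta=\rho$ and \eqref{eq:var} give the rest of (i). Item (ii) follows from $g^t_t-g^s_s=g^t_{ts}+(g^t_s-g^s_s)$.

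In (iii), the bounds of type (I) hold because $f$ is Lipschitz. For type (II), the mean value formula gives
\[
|\nabla f(g)_{ts}|\lesssim|\nabla g_{ts}|+\big(|g^\tau_{ts}|+|g^p_{ts}|\big)\,|g^\tau_s-g^p_s| .
\]
By \eqref{eq:history} with $\zeta=0$, the last product is at most a multiple of $m^p(s,t)(\tau-p)^\eta(p-s)^{-\eta}$. This is at most $m(s,t)$, since $(p-s)^{-\eta}\le(p-t)^{\zeta-\eta}(p-s)^{-\zeta}$.
\end{proof}

\subsection{The convolution product and the diagonal}

From now on $z$ is an $E$-valued Volterra path with $z^\tau_0=0$, and $Z_t=z^t_t$ is the reference path for the spaces $\sd^\nu$. For an $\cl(E,U)$-valued Volterra path $g$, the convolution product of \cite{HT} is
\[
z^\tau_{ts}*g^\cdot_s=\lim_{|\cp|\to0}\sum_{[u,v]\in\cp}g^u_s\,z^\tau_{vu}=\int_s^tg^r_s\,dz^\tau_r .
\]
By Lemma~\ref{lem:path}(i) this is a Riemann--Stieltjes integral. By \eqref{eq:stieltjes} and \eqref{eq:mono}, we have $|\int_s^t(g^r_s-g^s_s)\,d(\nabla z)_r|\lesssim\|g\|_{\cv^1}(t-s)^\rho m(s,t)$ for every gauge. In other words,
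\begin{equation}\label{eq:freeze}
(s,t,\tau)\mapsto z^\tau_{ts}*g^\cdot_s-g^s_s\,z^\tau_{ts}\quad\text{belongs to }\cv^2 .
\end{equation}

\begin{defn}\label{def:vrp}
A \emph{Volterra rough path} is a pair $\bz=(z,\bz^2)$, with $z$ as above and $\bz^2\in\cv^2$ taking values in $E\otimes E$, such that
\begin{equation}\label{eq:chenV}
\delta_u\bz^{2,\tau}_{ts}=\int_u^tdz^\tau_r\otimes z^r_{us},\qquad(s,u,t,\tau)\in\Delta_4 .
\end{equation}
\end{defn}

In \cite{HT} the first level is given by \eqref{eq:two}, and the bounds in Definition~\ref{def:vrp} are among the hypotheses of the main theorem. The kernel and the signal enter the equation only through $\bz$, so we need no further assumption on them. Fix such a $\bz$ and define
\begin{equation}\label{eq:A}
A^\tau_{ts}=\bz^{2,\tau}_{ts}+\int_s^tdz^\tau_r\otimes(z^r_s-Z_s).
\end{equation}
Then $A\in\cv^2$ by \eqref{eq:freeze}. Applying $\delta_u$ to the integral in \eqref{eq:A} gives $\int_u^tdz^\tau_r\otimes(Z_{us}-z^r_{us})$. Adding \eqref{eq:chenV}, we obtain the ordinary Chen relation
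\begin{equation}\label{eq:chen}
\delta_uA^\tau_{ts}=z^\tau_{tu}\otimes Z_{us}.
\end{equation}

The next lemma passes from an expansion in the lower variable to an expansion of the diagonal.

\begin{lem}\label{lem:diag}
Let $F:[0,T]\to\cl(E,V)$ be $\rho$-H\"older, and let $y:\Delta_2\to V$ with $y^\tau_0$ independent of $\tau$. Assume that $Q^\tau_{ts}=y^\tau_{ts}-F_sz^\tau_{ts}$ belongs to $\cv^2$, and set $N=\|F\|_{\cac^\rho}+\|Q\|_{\cv^2}$. Then $y$ is a Volterra path, and $e_s(r)=y^r_s-F_sz^r_s$ satisfies
\begin{equation}\label{eq:e}
\Var(e_s;[s,t])\lesssim N(t-s)^{2\bb}.
\end{equation}
Moreover, with $Y_t=y^t_t$, the pair $(Y,F)$ belongs to $\sd^\bb(V)$ and $[Y]_{\bb,T}\lesssim N$.
\end{lem}

\begin{proof}
Since $F$ is bounded and $\cv^2\subset\cv^1$, $y$ is a Volterra path. In particular $e_s$ is continuous. The function $e_0$ is constant, so let $0<s<p<\tau$, and take the gauge of type (II) with $\eta=1$, $\zeta=0$. Cut $[0,s)$ at the points $s_j=s-2^{-j}s$, $j\ge0$. Then
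\[
e_s(\tau)-e_s(p)=\nabla y_{s0}-F_s\nabla z_{s0}
=\sum_{j\ge0}\Big(\nabla Q_{s_{j+1}s_j}+(F_{s_j}-F_s)\nabla z_{s_{j+1}s_j}\Big).
\]
Write $d=p-s$ and $\ell_j=s_{j+1}-s_j=s-s_{j+1}$. We have $m(s_j,s_{j+1})\le(\tau-p)\ell_j^\rho/(d+\ell_j)$, and therefore
\[
|e_s(\tau)-e_s(p)|\lesssim N(\tau-p)\sum_{j\ge0}\frac{\ell_j^{2\bb}}{d+\ell_j}\lesssim N(\tau-p)\,d^{2\bb-1}.
\]
Here we used $\bb\le\rho$, and then summed two geometric series, over $\ell_j\le d$ and over $\ell_j>d$, using $0<2\bb<1$. Now \eqref{eq:var} gives \eqref{eq:e}. The last claim follows from
\[
Y_{ts}-F_sZ_{ts}=Q^t_{ts}+e_s(t)-e_s(s),\qquad|Q^t_{ts}|\le N(t-s)^{2\rho}.\qedhere
\]
\end{proof}

\section{Non-linear Volterra equations}\label{sec:eq}

\subsection{Controlled processes and integration}

Relation \eqref{eq:chen} lets us integrate classical controlled paths in the usual way.

\begin{prop}\label{prop:int}
Let $F\in\sd^\beta(\cl(E,V))$ and $\Xi^\tau_{vu}=F_uz^\tau_{vu}+F'_uA^\tau_{vu}$. The limit
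\[
I^\tau_{ts}(F)=\lim_{|\cp|\to0}\sum_{[u,v]\in\cp}\Xi^\tau_{vu}
\]
exists for all $(s,t,\tau)\in\Delta_3$, and $I^\tau_{ts}(F)-F_sz^\tau_{ts}$ belongs to $\cv^2$. The linear map $J$ given by $(JF)_t=I^t_{t0}(F)$ and $(JF)'=F$ takes values in $\sd^\bb(V)$, and
\begin{equation}\label{eq:J}
\tn{JF}_\lambda\lesssim\varepsilon(\lambda)\big(|F'_0|+\tn{F}_\lambda\big),
\end{equation}
with a constant independent of $\lambda\ge1$.
\end{prop}

\begin{proof}
By \eqref{eq:chen} and \eqref{eq:mono}, for every gauge,
\[
|\delta_w\nabla\Xi_{vu}|=|R^F_{wu}\nabla z_{vw}+F'_{wu}\nabla A_{vw}|\lesssim[F]_{\beta,T}(v-u)^{2\beta}m(u,v).
\]
Lemma~\ref{lem:sew} for type (I) shows that the limit exists; it is clearly additive in $(s,t)$. The same lemma for a general gauge gives $\|I(F)-\Xi\|_{\cv^2}\lesssim[F]_{\beta,T}$, because $2\beta\ge\rho$. Since $A\in\cv^2$, \eqref{eq:holder} shows that Lemma~\ref{lem:diag} applies to $y^\tau_t=I^\tau_{t0}(F)$ with $N\lesssim|F'_0|+[F]_{\beta,T}$. The whole argument can be run on $[0,t]$ in place of $[0,T]$, with the same constants. Hence $[JF]_{\bb,t}\lesssim|F'_0|+[F]_{\beta,t}$ for all $t\le T$, and Lemma~\ref{lem:weight} gives \eqref{eq:J}.
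\end{proof}

We turn to the solution space and the integral of \cite[Section 5.1]{HT}.

\begin{defn}\label{def:D}
The space $\hat\sd_z$ of \emph{Volterra controlled paths} consists of the pairs $(y,y')$ such that $y:\Delta_2\to V$ has $y^\tau_0$ independent of $\tau$, $y'$ is an $\cl(E,V)$-valued Volterra path, and
\begin{equation}\label{eq:controlled}
(s,t,\tau)\mapsto y^\tau_{ts}-z^\tau_{ts}*y^{\prime,\cdot}_s\quad\text{belongs to }\cv^2 .
\end{equation}
\end{defn}

\begin{rem}\label{rem:remainder}
The estimates in \cite[Section 5.1]{HT} measure the remainder with the indices $(2\rho+\ga,\ga)$, as in \eqref{eq:controlled}, although the definition there prints $(2\al,2\ga)$. The printed class is smaller, so our uniqueness statement covers it. For existence it has to be read as a misprint. Indeed, let $\al+\rho\le1$, $E=V=\mathbb R$, $z=0$ and $\bz^{2,\tau}_{ts}=t^{\al+\rho}-s^{\al+\rho}$. The remainder of the solution is then $y^T_{t0}\sim Df(y_0)f(y_0)\,t^{\al+\rho}$, which is not $O(t^{2\al})$ when $Df(y_0)f(y_0)\ne0$.
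\end{rem}

Write $Y_t=y^t_t$ and $Y'_t=y^{\prime,t}_t$. By \eqref{eq:freeze}, condition \eqref{eq:controlled} is equivalent to
\begin{equation}\label{eq:controlled2}
(s,t,\tau)\mapsto y^\tau_{ts}-Y'_sz^\tau_{ts}\quad\text{belongs to }\cv^2 .
\end{equation}
The path $Y'$ is $\rho$-H\"older by Lemma~\ref{lem:path}(ii). So Lemma~\ref{lem:diag} applies to every $(y,y')\in\hat\sd_z$, with $F=Y'$. In particular $y$ is a Volterra path and $(Y,Y')\in\sd^\beta(V)$.

For $f\in C^2_b(V;\cl(E,V))$, put $\psi^{r,l}_s=Df(y^r_s)y^{\prime,l}_s$. The second order convolution of \cite[Section 4.2]{HT} is
\begin{equation}\label{eq:conv2}
\bz^{2,\tau}_{ts}*\psi_s=\lim_{|\cp|\to0}\sum_{[u,v]\in\cp}\Gamma_{vu},\qquad
\Gamma_{vu}=\psi^{u,u}_s\,\bz^{2,\tau}_{vu}+\int_u^v\Big(\int_s^u\psi^{r,l}_s\,dz^r_l\Big)dz^\tau_r ,
\end{equation}
and the rough Volterra integral is
\begin{equation}\label{eq:HTint}
\int_s^tk(\tau,r)f(y^r_r)\,dx_r=\lim_{|\cp|\to0}\sum_{[u,v]\in\cp}\Big(z^\tau_{vu}*f(y^\cdot_u)+\bz^{2,\tau}_{vu}*\psi_u\Big).
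\end{equation}
We now show that this integral depends only on the diagonal.

\begin{prop}\label{prop:same}
Let $(y,y')\in\hat\sd_z$ and $f\in C^2_b(V;\cl(E,V))$. The limits \eqref{eq:conv2} and \eqref{eq:HTint} exist, and the integral \eqref{eq:HTint} equals $I^\tau_{ts}(f(Y))$.
\end{prop}

\begin{proof}
Let $F=f(Y)$, so that $F'_s=\psi^{s,s}_s$, and let $\Xi$ be as in Proposition~\ref{prop:int}. In this proof the constants may depend on $f$, $y$ and $y'$.

\smallskip\noindent
\textit{Step 1: The second order term.}
Fix $s<t\le\tau$ and write $\psi^{r,l}_s=a(r)b(l)$, with $a(r)=Df(y^r_s)$ and $b(l)=y^{\prime,l}_s$. Let $s\le u\le w\le v\le t$. By Lemma~\ref{lem:path}(i), $a$ and $b$ are bounded and have variation $O((v-u)^\rho)$ on $[u,v]$. By the same lemma and the bound $|z^r_{wl}|\lesssim(w-l)^\rho$, we have $\|z^\cdot_{wl}\|_{\BV[w,v]}\lesssim(v-u)^\rho$ for $l\in[u,w]$. Consider
\[
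S(r)=\int_u^w\big(b(l)-b(u)\big)\,dz^r_l,\qquad r\in[w,v].
\]
Estimate its Riemann sums in the norm of $\BV[w,v]$ by means of \eqref{eq:abel}, and pass to the pointwise limit. This gives $\|S\|_{\BV[w,v]}\lesssim(v-u)^{2\rho}$. Consequently the function
\[
H(r)=\int_u^w\big(\psi^{r,l}_s-\psi^{u,u}_s\big)dz^r_l=\big(a(r)-a(u)\big)b(u)z^r_{wu}+a(r)S(r)
\]
satisfies $\|H\|_{\BV[w,v]}\lesssim(v-u)^{2\rho}$. With $(s,u,v)$ in place of $(u,w,v)$, this also shows that the inner integral in \eqref{eq:conv2} has bounded variation in $r$, so $\Gamma$ is well defined. By \eqref{eq:chenV},
\[
\delta_w\Gamma_{vu}=-\big(\psi^{w,w}_s-\psi^{u,u}_s\big)\bz^{2,\tau}_{vw}-\int_w^vH(r)\,dz^\tau_r .
\]
By \eqref{eq:stieltjes} and \eqref{eq:mono}, both terms are $O((v-u)^{2\rho}m^\tau(u,v))$. Since $\Gamma_{ts}=F'_s\bz^{2,\tau}_{ts}$, Lemma~\ref{lem:sew} shows that the limit \eqref{eq:conv2} exists and that
\begin{equation}\label{eq:step1}
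\big|\bz^{2,\tau}_{ts}*\psi_s-F'_s\bz^{2,\tau}_{ts}\big|\lesssim(t-s)^{2\beta}m^\tau(s,t).
\end{equation}

\smallskip\noindent
\textit{Step 2: The first order term.}
Let $e_s(r)=y^r_s-Y'_sz^r_s$. The definition \eqref{eq:A} of $A$ gives
\[
z^\tau_{ts}*f(y^\cdot_s)+F'_s\bz^{2,\tau}_{ts}-\Xi^\tau_{ts}=\int_s^tg(r)\,dz^\tau_r ,
\]
where
\[
g(r)=\Big[f(y^r_s)-f(Y_s)-Df(Y_s)(y^r_s-Y_s)\Big]+Df(Y_s)\big(e_s(r)-e_s(s)\big).
\]
As $Df$ is Lipschitz, the variation of the bracket on $[s,t]$ is at most a multiple of $\Var(y^\cdot_s;[s,t])^2\lesssim(t-s)^{2\rho}$. The variation of the other term is $O((t-s)^{2\bb})$ by \eqref{eq:e}. Since $g(s)=0$, \eqref{eq:stieltjes} bounds the integral by a multiple of $(t-s)^{2\beta}m^\tau(s,t)$.

Together with \eqref{eq:step1}, this shows that the summand in \eqref{eq:HTint} differs from $\Xi^\tau_{vu}$ by $O((v-u)^{2\beta}m^\tau(u,v))$. The sum of these errors tends to zero by Lemma~\ref{lem:sew}.
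\end{proof}

\subsection{Existence and uniqueness}

As in \cite{HT}, the equation is an identity between controlled paths, in which the integral has derivative $f(y)$. Thus a \emph{solution} is a pair $(y,y')\in\hat\sd_z$ such that
\begin{equation}\label{eq:main}
y^\tau_t=y_0+\int_0^tk(\tau,r)f(y^r_r)\,dx_r,\qquad y^{\prime,\tau}_t=f(y^\tau_t),\qquad(t,\tau)\in\Delta_2 ,
\end{equation}
with the integral defined by \eqref{eq:HTint}.

\begin{thm}\label{thm:main}
Let $\al,\ga\in(0,1)$ satisfy $3\al-2\ga>1$, which holds in particular if $\al-\ga>1/3$. Let $\bz$ be a Volterra rough path on $[0,T]$, $f\in C^3_b(V;\cl(E,V))$ and $y_0\in V$. Then \eqref{eq:main} has exactly one solution in $\hat\sd_z$. Its diagonal is $(\al-\ga)$-H\"older continuous.
\end{thm}

\begin{proof}
The assumption on the exponents is \eqref{eq:standing}. Define $\cm:\sd^\beta(V)\to\sd^\beta(V)$ by
\[
\cm(Y,Y')=(y_0,0)+Jf(Y).
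\]

\smallskip\noindent
\textit{Step 1: Reduction to the diagonal.}
If $(y,y')$ is a solution, its diagonal $(Y,Y')$ lies in $\sd^\beta(V)$. By Proposition~\ref{prop:same},
\begin{equation}\label{eq:lift}
y^\tau_t=y_0+I^\tau_{t0}(f(Y)),\qquad y'=f(y).
\end{equation}
So $(Y,Y')$ is a fixed point of $\cm$, and it determines $(y,y')$.

Conversely, let $(Y,Y')$ be a fixed point and define $(y,y')$ by \eqref{eq:lift}. The diagonal of $(y,y')$ is $(Y,f(Y))=(Y,Y')$, and \eqref{eq:controlled2} holds by Proposition~\ref{prop:int}. Hence $y$ is a Volterra path, and so is $y'$ by Lemma~\ref{lem:path}(iii). Thus $(y,y')\in\hat\sd_z$, and it solves \eqref{eq:main} by Proposition~\ref{prop:same}. The H\"older continuity of $Y$ is \eqref{eq:holder}. It remains to show that $\cm$ has exactly one fixed point.

\smallskip\noindent
\textit{Step 2: An invariant set.}
Consider
\[
\mathcal B=\Big\{Y\in\sd^\beta(V):\ Y_0=y_0,\ \ Y'_0=f(y_0),\ \ \sup|Y'|\le\sup|f|,\ \ \tn{Y}_\lambda\le1\Big\}.
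\]
This set is closed and bounded, and it contains $(y_0+f(y_0)Z,f(y_0))$. Let $Y\in\mathcal B$. Since $(\cm Y)'=f(Y)$, the path $\cm Y$ meets the first three conditions. By \eqref{eq:J} and Lemma~\ref{lem:comp}(i),
\[
\tn{\cm Y}_\lambda\le C\varepsilon(\lambda)\big(1+\tn{Y}_\lambda\big)\le2C\varepsilon(\lambda),
\]
with $C$ independent of $\lambda$. We fix $\lambda$ so large that $\cm(\mathcal B)\subset\mathcal B$.

\smallskip\noindent
\textit{Step 3: Contraction.}
Let $\mathcal S$ be any bounded subset of $\sd^\beta(V)$ whose elements start at $(y_0,f(y_0))$. For $Y,\tilde Y\in\mathcal S$, the derivative of $f(Y)-f(\tilde Y)$ vanishes at time $0$. So \eqref{eq:J} and Lemma~\ref{lem:comp}(ii) give, for every $\mu\ge1$,
\[
\tn{\cm Y-\cm\tilde Y}_\mu\le C_{\mathcal S}\,\varepsilon(\mu)\,\tn{Y-\tilde Y}_\mu ,
\]
with $C_{\mathcal S}$ independent of $\mu$. Choose $\mu$ with $C_{\mathcal S}\,\varepsilon(\mu)\le1/2$.

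The set $\mathcal B$ is complete for the distance $\tn{Y-\tilde Y}_\mu$. Taking $\mathcal S=\mathcal B$, Banach's theorem gives a fixed point. Any two fixed points in $\sd^\beta(V)$ start at $(y_0,f(y_0))$. Taking for $\mathcal S$ the set formed by these two shows that they coincide.
\end{proof}

\subsection{Discussion}

The non-linear estimates of the fixed point argument are all contained in Lemma~\ref{lem:comp}, which concerns paths of one variable. In \cite{HT} the fourth derivative of $f$ is spent on increments of a controlled remainder in the upper variable; that estimate does not occur here. We also do not need to restart the equation on successive intervals, nor to lower the regularity of the Volterra spaces and recover it afterwards.

The weaker hypotheses come at no extra cost, and both have precedents. Coefficients of class $C^3_b$ are used in finite dimension in \cite{PT,BK}. Condition \eqref{eq:standing} is the one found in \cite{PT} for convolution kernels, and a remark in \cite[Section 5.1]{HT} anticipates it for the construction of the integral. We have not treated the range $\al+2\rho\le1$, which calls for higher iterated integrals \cite{HTW2,BK}. For the probabilistic construction of Volterra rough paths we refer to \cite{HTW3}.

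\end{document}
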